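\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Nonlocal Conservation Laws from an Explicit Equivalence Principle for Arbitrary Light Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The explicit equivalence principle (EEP) requires all particles and all stationary radiation in a measuring system to change in one common proportion. Vera derived nonlocal conservation laws from it, taking the propagation of light to be isotropic. Here the light cone is an arbitrary convex cone, with no symmetry or smoothness, and moving bodies undergo an unknown linear deformation. It is proved, in every dimension, that {\it the EEP holds for cavity frequencies on a set of velocities of positive measure if and only if the light cone is homogeneous}. Thus round-trip measurements at arbitrarily small speeds imply an exact relativity principle at all speeds. In four dimensions exactly three cones survive. The EEP for the quantum vectors of a single observer selects the Lorentz cone, and with the work--energy relation it yields the de Broglie relations and the nonlocal conservation laws. The principle in this form fixes no gravitational field equation.
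\end{abstract}

\section{The Unproved Step in Current Derivations}

Vera~\cite{vera} modelled a particle by radiation standing between two mirrors. From this model and the EEP he argued for the conservation of frequency, quantum vectors and mass-energy, all referred to one fixed nonlocal (NL) observer in a gravitational (G) field. His light is governed by an isotropic refraction index. Hence {\it the Lorentzian light cone enters as an assumption, although it carries most of the relativistic content of the result}.

Other derivations also restrict the cone in advance. The test theories of Robertson and of Mansouri and Sexl~\cite{rob,ms} assume isotropy in one frame. Ehlers, Pirani and Schild~\cite{eps} get a quadratic cone from a differentiability axiom. L\"ammerzahl and Hehl~\cite{lh} get it from the absence of birefringence in a linear electrodynamics. Pfeifer, and G\"urlebeck and Pfeifer~\cite{pf,gp}, compute radar lengths for non-quadratic cones given beforehand. The question here is the converse one: which cones are compatible with the EEP?

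Let $K\subset\R^n$, $n\ge2$, be any nonempty bounded open convex set. Its boundary is the set of velocities of light, and the timelike cone is
\[
C=\{(t,X):\ t>0,\ X/t\in K\}.
\]
The cone is called {\it homogeneous} if its linear automorphisms act transitively on it. This is the relativity principle for light.

For an arm $u\in\R^n$ moving with velocity $v\in K$, the one-way and round-trip times of light are
\[
p_v(u)=\inf\{t>0:\ v+u/t\in K\},\qquad F_v(u)=p_v(u)+p_v(-u).
\]
The function $F_v$ is a norm. A moving apparatus may contract or shear in an unknown way, so its arm $u$ becomes $L_vu$ for some invertible linear map $L_v$.\footnote{Linearity means that the strain is uniform. If each arm could be adjusted separately, the principle would say nothing. No continuity of $L_v$ in $v$ is assumed.} The EEP asks all round-trip times to change by one factor:
\[
F_v(L_vu)=\kappa(v)N(u)\quad\text{for all }u. \tag{H1}
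\]
The norm $N$ does not depend on $v$, and it need not be Euclidean. After $\kappa$ is absorbed into $L_v$, (H1) says that the norms $F_v$ are linearly isometric. It involves no synchronization of distant clocks.

Call a nonempty set $W\subset K$ {\it thick} if, at every $v\in W$, the limits of $(v_j-v)/|v_j-v|$ along sequences $v_j\to v$ in $W\setminus\{v\}$ span $\R^n$. Open sets are thick. Every set of positive measure contains a thick set, namely the set of its own density points.

\begin{thm}\label{main}
The following are equivalent.

(a) The norms $F_v$ are linearly isometric for all $v$ in some thick set.

(b) The norms $F_v$ are linearly isometric for all $v\in K$.

(c) The cone $C$ is homogeneous.
\end{thm}

Up to a factor two, $F_v$ is the norm of the Hilbert geometry of $K$~\cite{tro}. Finsler metrics with isometric tangent norms go back to Weyl and are called monochromatic. Bartelme\ss\ and Matveev~\cite{bm} showed that the smooth ones are generalized Berwald metrics. Theorem~\ref{main} classifies the monochromatic Hilbert geometries.

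The closest earlier results known to me assume (b) and more. If all the norms are Euclidean, $K$ is an ellipsoid by Kay's theorem~\cite{kay}. If $\partial K$ is smooth and positively curved, the same follows from Akbar-Zadeh's rigidity theorem~\cite{az}. Either assumption excludes every homogeneous cone other than the Lorentz cone.

\section{Nonlocal Laws for Stationary Radiation}

\subsection{NL round-trip times}

Call $z\in\partial K$ {\it regular} if it has a unique supporting hyperplane. The convex function $p_v$ is differentiable at $u\ne0$ exactly when $z=v+u/p_v(u)$ is regular. Then $u$ is also called regular, and $\nabla p_v(u)$ is normal to $\partial K$ at $z$. Almost every $u$ is regular. Gradients and the directional derivatives $\partial_a$ refer to $u$ unless otherwise stated.

The number $t=p_{v+w}(u)$ solves $t=p_v(u+tw)$. So $p_v(u)$ is locally Lipschitz in $(v,u)$. It is jointly differentiable at regular $u$, and there it obeys the known identity of Funk geometry~\cite{tro},
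\begin{equation}\label{funk}
\frac{d}{d\tau}\Big|_{\tau=0}p_{v+\tau w}(u)=p_v(u)\,\nabla p_v(u)\cdot w .
\end{equation}
Write $P_v(u)=p_v(u)-p_v(-u)$ for the difference of the two one-way times.

These times have a description free of coordinates. For $x\in C$ put $T(x;y)=\inf\{s:sx+y\in C\}$. Then
\begin{equation}\label{inv}
p_v(u)=T\big((1,v);(0,u)\big),\qquad T(x;y+tx)=T(x;y)-t .
\end{equation}
Thus $F_v$ is the norm $T(x;y)+T(x;-y)$ on $\R^{n+1}/\R x$, with $x=(1,v)$. An automorphism of $C$ taking $(1,v)$ to $(1,v')$ therefore induces an isometry from $F_v$ to $F_{v'}$. This proves that (c) implies (b), and (b) obviously implies (a).

From here to the end of Section~\ref{rel}, assume (a) for a thick set $W$ and a norm $N$.

One elementary fact will be used twice. Let $\Phi(t,y)$ be locally Lipschitz, let $Z$ be a smooth vector field with complete flow $\chi_t$, and suppose that $|\partial_t\Phi+Z\cdot\nabla_y\Phi|\le c|\Phi|$ almost everywhere. By Fubini's theorem and Gronwall's inequality, for almost every $y$ the function $\Phi(t,\chi_ty)$ lies between $e^{-c|t|}\Phi(0,y)$ and $e^{c|t|}\Phi(0,y)$. By continuity this holds for every $y$. Hence {\it the sign of $\Phi$ is constant along the flow}. This will be called the {\it sign rule}.

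\subsection{The EEP to first order}

The aim here is to turn (a) into a polynomial differential equation in finitely many unknowns.

The linear isometries of $N$ form a compact group $I$. Its Lie algebra is
\[
\mathfrak i=\{B:\ \nabla N(u)\cdot Bu=0\ \text{a.e.}\},
\]
because $N(e^{tB}u)$ is locally Lipschitz, and is constant in $t$ exactly when its $t$-derivative vanishes almost everywhere. Fix a linear complement $\mathfrak m$ of $\mathfrak i$ among the $n\times n$ matrices.

Let $\mathcal H$ be the Hilbert space of functions on $\R^n$ that are positively homogeneous of degree one and square integrable on the unit sphere. Let $E\subset\mathcal H$ consist of the odd locally Lipschitz functions $Q$ for which there is a linear map $a\mapsto B^Q_a\in\mathfrak m$ with
\begin{equation}\label{first}
\tfrac12\,\partial_a(NQ)(u)+\nabla N(u)\cdot B^Q_au=0\qquad\text{for all $a$ and a.e. }u .
\end{equation}
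The map $B^Q$ is unique and depends linearly on $Q$. Taking $a=u$ and using Euler's relation gives
\begin{equation}\label{euler}
N(u)\,Q(u)=-\nabla N(u)\cdot B^Q_uu\quad\text{a.e.}
\end{equation}
So $B^Q$ determines $Q$, and $E$ has finite dimension. For $P\in E$ define
\begin{equation}\label{X}
X_a(P)(u)=2\,\nabla p(u)\cdot\big(p(u)\,a+B^P_au\big),\qquad p=\tfrac12(N+P).
\end{equation}
Each $X_a:E\to\mathcal H$ is a polynomial map, and it is linear in $a$. Finally, let
\[
\mathcal P=\{P_v\circ L:\ v\in W,\ L\in GL(n),\ F_v\circ L=N\}.
\]

Take $P=P_v\circ L\in\mathcal P$. After replacing $K$ by $L^{-1}K$, we may suppose that $L$ is the identity. Let $v_j=v+t_ja_j\in W$, with $t_j\downarrow0$ and $a_j\to a$, and choose $L_j$ with $F_{v_j}\circ L_j=N$.

Since $F_{v_j}\to N$, a subsequence of $L_j$ converges to an element of $I$. Near the identity every matrix is of the form $e^bk$, with $b\in\mathfrak m$ small and $k\in I$. Multiplying $L_j$ on the right by elements of $I$, we can thus arrange that $L_j=e^{b_j}$, with $b_j\in\mathfrak m$ and $b_j\to0$.

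Put $s_j=t_j+|b_j|$. Along a subsequence, $(t_j/s_j,b_j/s_j)\to(\theta,B)$ with $\theta+|B|=1$. Expand the identity $F_{v_j}(L_ju)=N(u)$ at a point where $u$ and $-u$ are regular. By (\ref{funk}) and $p_v(u)^2-p_v(-u)^2=NP$, the result is
\[
\tfrac12\theta\,\partial_a(NP)(u)+\nabla N(u)\cdot Bu=0 .
\]
If $\theta=0$, then $B\in\mathfrak m\cap\mathfrak i=0$, which is impossible. So $b_j/t_j\to B/\theta$, and (\ref{first}) holds for $Q=P$ in the direction $a$. These directions span $\R^n$. Therefore $P\in E$, and $\mathcal P\subset E$.

The functions $P_j=P_{v_j}\circ L_j$ belong to $\mathcal P$, and $p_{v_j}\circ L_j=(N+P_j)/2$. By (\ref{funk}) and bounded convergence,
\[
(P_j-P)/t_j\longrightarrow X_a(P)\quad\text{in }\mathcal H .
\]
So $X_a(P)$ lies in $E$ and is a limit of secants of $\mathcal P$. By linearity in $a$ we obtain the following.

\begin{prop}[first-order law]\label{p1}
The set $\mathcal P$ lies in $E$. For all $P\in\mathcal P$ and $a\in\R^n$ one has $X_a(P)\in E$, and $d\Theta(P)[X_a(P)]=0$ for every polynomial $\Theta$ on $E$ that vanishes on $\mathcal P$.
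\end{prop}

\subsection{Extension to all velocities}

Let $\pi$ be the orthogonal projection of $\mathcal H$ onto $E$. Fix $v_0\in W$ and $L_0$ with $F_{v_0}\circ L_0=N$. Given $v\in K$, put $w=v-v_0$ and solve the analytic system
\begin{equation}\label{ode}
\dot L=LB^P_a,\qquad \dot P=\pi X_a(P),\qquad a=L^{-1}w,
\end{equation}
on $GL(n)\times E$, starting from $(L_0,P_{v_0}\circ L_0)$.

Let $J$ be the ideal of polynomials on $E$ that vanish on $\mathcal P$. By Proposition~\ref{p1}, differentiation along each field $\pi X_a$ maps $J$ into itself. So for $\Theta\in J$ every derivative of $\Theta(P(t))$ vanishes at $t=0$. By analyticity, $\Theta(P(t))=0$ on the whole interval of existence.

For each $h\in\mathcal H$ and each $a$, the polynomial $\langle X_a-\pi X_a,h\rangle$ belongs to $J$. Hence the solution satisfies $\dot P=X_a(P)$, without the projection.

Define $r(t,u)=\frac12(N+P(t))(L(t)^{-1}u)$. This function is locally Lipschitz, and (\ref{X}) and (\ref{ode}) give
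\[
\partial_tr=r\,\partial_wr\quad\text{a.e.},\qquad r(0,\cdot)=p_{v_0}.
\]
Then $\Phi=1-r$ satisfies $\partial_t\Phi-\partial_w\Phi=\Phi\,\partial_wr$. By homogeneity, $\partial_wr$ is bounded on compact time intervals. The sign rule gives
\[
\{u:r(t,u)<1\}=K-v_0-tw .
\]
Since $r(t,\cdot)$ is positively homogeneous, it equals $p_{v_0+tw}$ for those $t\in[0,1]$ at which the solution exists. Taking even and odd parts,
\[
F_{v_0+tw}\circ L(t)=N,\qquad P(t)=P_{v_0+tw}\circ L(t).
\]
The first identity keeps $L(t)$ in a compact subset of $GL(n)$. The second gives $|P(t)|\le N$. So the solution exists on all of $[0,1]$. Its value at $t=1$ depends analytically on the parameter $w$, and we have proved:

\begin{prop}[extension law]\label{p2}
There is a real-analytic map $v\mapsto L_v$ from $K$ to $GL(n)$ with $F_v\circ L_v=N$ for every $v\in K$.
\end{prop}

\subsection{An algebraic part of the wave front}

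Call a nonempty relatively open subset of $\partial K$ a {\it patch} if a nonzero polynomial vanishes on it. Suppose, for a contradiction, that there is no patch. Normalize $v_0=0$ and $L_0=\mathrm{Id}$, and write $p=p_0$ and $P=P_0$.

{\it Smoothness.} Let $D(z)$ be the determinant of the linear map $a\mapsto a+B^P_az$. It is a polynomial with $D(0)=1$. As there is no patch, the symmetric open set
\[
O=\{u\neq0:\ D(u/p(u))\ne0,\ D(-u/p(-u))\ne0\}
\]
is dense. For $u\in O$ the map $a\mapsto p(u)a+B^P_au$ is invertible. So (\ref{X}) expresses $\nabla p$ almost everywhere on $O$ as a smooth function of $u$, $p(u)$ and the values of the functions $X_a(P)$, which lie in $E$.

Suppose that $p\in C^k(O)$ for some $k\ge0$. Then $N\in C^k(O)$. Every $Q\in E$ is then in $C^k(O)$, by definition if $k=0$ and by (\ref{first}) if $k\ge1$. Hence $p\in C^{k+1}(O)$. By induction, an open part of $\partial K$ is $C^\infty$.

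{\it Normal form.} On this part choose a point where the rank $m$ of the second fundamental form is largest. The rank is constant nearby, and $m\ge1$ because a flat piece would be a patch. Take affine coordinates $(y,s,h)\in\R^{n-1-m}\times\R^m\times\R$ centred at that point, with these properties:
\begin{itemize}
\item $K\subset\{h>0\}$, and near the origin $K$ is given by $h>\varphi(y,s)$;
\item $\nabla\varphi(0)=0$, and the kernel of the Hessian of $\varphi$ at $0$ is the $y$-space.
\end{itemize}
Near the origin $\varphi_{ss}$ is positive definite. Form the partial Legendre transform $\gamma(y,\sigma)=\sigma\cdot s-\varphi(y,s)$, where $\sigma=\varphi_s$. Since the Hessian of $\varphi$ has rank $m$,
\[
\gamma_{yy}=-(\varphi_{yy}-\varphi_{ys}\varphi_{ss}^{-1}\varphi_{sy})=0 .
\]
So $\gamma$ is affine in $y$. At the origin $\gamma$, $\gamma_y$, $\gamma_\sigma$ and $\gamma_{\sigma y}$ vanish. Therefore $\gamma(y,0)=0$ and $\gamma_\sigma(y,0)=0$ for small $y$. Using $s=\gamma_\sigma$ and $\gamma_{\sigma\sigma}=\varphi_{ss}^{-1}$, we find
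\begin{equation}\label{normal}
\varphi(y,s)=\tfrac12\,s\cdot R_y^{-1}s+O(|s|^3)\qquad(|y|<\delta),
\end{equation}
where $R_y=\gamma_{\sigma\sigma}(y,0)$ is positive definite and affine in $y$.

{\it Rescaling.} Following the method of Benz\'ecri~\cite{ben}, put
\[
K_\varepsilon=\{(y,s,h):(y,\varepsilon s,\varepsilon^2h)\in K\},\qquad z_0=(0,0,1).
\]
By (\ref{normal}), a point with $|y|<\delta$ lies in $K_\varepsilon$ for all small $\varepsilon$ if $h>\frac12s\cdot R_y^{-1}s$. It lies outside for all small $\varepsilon$ if the opposite strict inequality holds. In particular the convex sets $K_\varepsilon$ contain a fixed ball about $z_0$. So along a sequence $\varepsilon\to0$ their one-way times at $z_0$ converge locally uniformly. Let $F^0$ be the limit of the round-trip norms.

On all the $K_\varepsilon$ the coordinate $y$ is uniformly bounded and $h>0$. Hence $F^0(u)>0$ if $u$ has a nonzero $y$ or $h$ component. Also $F^0(0,s,0)=2(\frac12s\cdot R_0^{-1}s)^{1/2}$. So $F^0$ is a norm. By Proposition~\ref{p2} it is a limit of norms isometric to $N$. The isometries and their inverses are bounded, so $F^0$ is itself isometric to $N$.

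For $u$ near $(0,s_0,0)$ with $s_0\ne0$, the two rays from $z_0$ in the directions $\pm u$ cross the rational hypersurface $h=\frac12s\cdot R_y^{-1}s$ transversally, at points with $|y|<\delta$. These crossings determine $F^0(u)$. Thus $F^0$, and with it $N$, is analytic and semialgebraic on some open ball.

Derivatives of such functions are again semialgebraic. By (\ref{euler}), $P$ and $p=(N+P)/2$ are semialgebraic on that ball. After scaling the ball we may suppose that it meets $\partial K=\{p=1\}$. The intersection is a semialgebraic set without interior in $\R^n$, so a nonzero polynomial vanishes on it. It is a patch, which is the required contradiction.

\begin{prop}[algebraic law]\label{p3}
The wave front $\partial K$ contains a patch.
\end{prop}

\subsection{The relativity principle}\label{rel}

Choose a nonzero real polynomial $f$ of least degree $d$ that vanishes on some patch $S$. It is irreducible over $\mathbb C$. Otherwise one of its factors would vanish on a smaller patch, and so would the real and imaginary parts of that factor. Minimality also lets us shrink $S$ so that $\nabla f\ne0$ on it. By invariance of domain, $S$ is then open in the smooth part of $\{f=0\}$, and its points are regular.

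The following form of the uniform position principle is needed (see \cite[Theorem 3.5]{ps} for curves and \cite[Section 1]{ccm} for hypersurfaces). {\it For an irreducible reduced hypersurface of degree $d$ in $\mathbb{CP}^n$, $n\ge2$, the projection from any point of a suitable nonempty Zariski open set has the full symmetric group $S_d$ as its monodromy group.}

For $v\in K$ and $w\in\R^n$, let $\Gamma=\big(\frac{d}{d\tau}\big|_{0}L_{v+\tau w}\big)L_v^{-1}$, with $L_v$ from Proposition~\ref{p2}, and put
\[
\psi(u)=\nabla p_v(u)\cdot\big(p_v(u)w+\Gamma u\big).
\]
Differentiating $F_v\circ L_v=N$ in $v$ and using (\ref{funk}) gives
\begin{equation}\label{odd}
\psi(-u)=-\psi(u)\qquad\text{whenever $u$ and $-u$ are regular.}
\end{equation}
We show that $\psi$ is linear, by a summation over roots of the kind used in Abel's theorem.

Suppose that $f(v)\neq0$. Let $\lambda_1(u),\dots,\lambda_d(u)$ be the complex roots of the polynomial $\lambda^df(v+u/\lambda)$. They are distinct off a proper algebraic set of $u$. Define
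\[
\Psi_i(u)=\nabla\lambda_i\cdot(\lambda_iw+\Gamma u),\qquad \ell(u)=\frac1d\sum_i\Psi_i(u).
\]
The sum $\sum\lambda_i$ is a linear form in $u$, and $\sum\lambda_i^2$ is a quadratic form. Their coefficients are polynomials in $v$ divided by $f(v)$ and $f(v)^2$, respectively. Hence $\ell$ is a real linear form, and $f(v)^2\ell$ extends analytically to all $v\in K$. So does the vector field
\[
Z_{v,w}(z)=f(v)^2\big[w+\Gamma(z-v)-\ell(z-v)\,(z-v)\big].
\]
At a regular point $z=v+u/p_v(u)$, Euler's relation gives
\begin{equation}\label{tan}
\nabla p_v(u)\cdot Z_{v,w}(z)=f(v)^2\,\frac{\psi(u)-\ell(u)}{p_v(u)} .
\end{equation}
For fixed $z$ and $w$, the normal component of $Z_{v,w}(z)$ is analytic in $v$. {\it If it vanishes for an open set of $v$, it vanishes for all $v\in K$.}

{\it Tangency on $S$.} If $v+u/p_v(u)\in S$, then $p_v$ is near $u$ a simple root $\lambda_i$, and $\psi=\Psi_i$ there. By (\ref{tan}) it is enough to find an open set of $v$ for which all the $\Psi_i$ equal $\ell$. For $d=1$ there is nothing to prove.

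For $d\ge2$ the patch is not contained in a hyperplane. Take $z\in S$, and take $z'\in S$ off the supporting hyperplane at $z$. The open chord from $z$ to $z'$ lies in $K$, since a supporting hyperplane at one of its points would support $K$ at $z$ and contain $z'$.

Let $v$ be near the midpoint of this chord, with $f(v)\neq0$, and let $u$ be near $z-z'$. Then $\lambda_1=p_v(u)$ and $\lambda_2=-p_v(-u)$ are two distinct simple roots. By (\ref{odd}),
\[
\Psi_1(u)=\psi(u)=-\psi(-u)=\Psi_2(u).
\]
This identity persists under analytic continuation in $u\in\mathbb C^n$. The roots parametrize the points where a line through $v$ meets the projective closure of $\{f=0\}$. So for a dense open set of these $v$, uniform position lets continuation carry the pair $(\lambda_1,\lambda_2)$ to every pair of distinct roots. All the $\Psi_i$ then coincide, and they equal their mean $\ell$. Thus $Z_{v,w}$ is tangent to $S$ for all $v\in K$ and all $w$.

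{\it Tangency elsewhere.} Let $z'$ be any regular point. Suppose first that its supporting hyperplane contains $S$. The normal component of $Z_{v,w}$ is a polynomial on that hyperplane and vanishes on the open subset $S$. So it vanishes at $z'$.

Otherwise, some point of $S$ is joined to $z'$ by an open chord in $K$. Take $v$ near its midpoint, with $f(v)\ne0$, and put $u=z'-v$. The ray from $v$ in the direction $-u$ leaves $K$ through $S$. Hence $\psi(-u)=\ell(-u)$ by (\ref{tan}), and $\psi(u)=\ell(u)$ by (\ref{odd}). So $Z_{v,w}$ is tangent at $z'$ for an open set of $v$, and therefore for all $v$.

{\it The group.} Fix $v$ with $f(v)\ne0$, and move it to the origin by a Galilean transformation. We have shown that $\psi=\ell$ at all regular $u$. The cone $C$ is the set where $\Phi(t,X)=t-p_v(X)$ is positive. The linear vector field $A(t,X)=(\ell(X),\,tw+\Gamma X)$ satisfies
\[
A\cdot\nabla_{(t,X)}\Phi=\ell(X)-\psi(X)-\Phi\;\nabla p_v\cdot w=-\Phi\;\nabla p_v\cdot w\quad\text{a.e.}
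\]
By the sign rule, $e^{\tau A}$ preserves $C$ for all $\tau$. Now $A(1,0)=(0,w)$ with $w$ arbitrary, so the projective automorphisms of $K$ have an open orbit.

These automorphisms are isometries of the Hilbert metric. The orbit therefore contains a ball of one fixed radius about each of its points, and so it is closed. As $K$ is connected, the orbit is all of $K$. Together with the dilations this proves (c), and Theorem~\ref{main} is established.

\subsection{The three light cones}

By Vinberg's classification~\cite{vin}, a four-dimensional homogeneous cone is linearly equivalent to $\Lambda_4$, $\Lambda_3\times\R_+$ or $\R_+^4$, where $\Lambda_k=\{(t,b)\in\R\times\R^{k-1}:t>|b|\}$. Evaluate $T(x;y)\pm T(x;-y)$ at $x=(1,0)$, $((1,0),1)$ and $(1,1,1,1)$, respectively. The round-trip norms and the differences of one-way times are:
\[
\begin{array}{c|c|c|c}
C&y&F&P\\ \hline
\Lambda_4&(0,b)&2|b|&0\\
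\Lambda_3\times\R_+&((0,b),c)&|b|+\max(|b|,|c|)&\max(|b|,-c)-\max(|b|,c)\\
\R_+^4&(y_1,y_2,y_3,0)&\max y_i-\min y_i&-\max y_i-\min y_i
\end{array}
\]
In the last row the extrema include $y_4=0$. The first norm is Euclidean, the third is polyhedral, and the second is neither. This gives:

\begin{thm}[three cones]\label{three}
In three space dimensions, (H1) holds on a set of velocities of positive measure exactly when $K$ is an ellipsoid, the interior of the convex hull of an ellipse and a point, or a tetrahedron. The norm $N$ determines which case occurs.
\end{thm}

The conclusion survives finite accuracy. Fix $0<\eta<r<R$ and a dense sequence $v_1,v_2,\dots$ in the ball $|v|<\eta$. Consider bodies $K$ that contain the ball $|v|<r$ and lie in the ball $|v|<R$.

Suppose that $K_j$ is such a body, and that its norms at $v_1,\dots,v_j$ agree within a factor $1+1/j$ after linear deformations. By Blaschke's selection theorem, every subsequence of $K_j$ has a convergent subsequence. The limit satisfies (a) on the thick set $\{v_i\}$, so its cone is homogeneous. Hence:

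\begin{prop}[finite accuracy]
For every $\varepsilon>0$ there is a $j=j(n,\eta,r,R,(v_i),\varepsilon)$ with the following property. If $K$ is as above and (H1) holds within a factor $1+1/j$ at $v_1,\dots,v_j$, then $K$ is within Hausdorff distance $\varepsilon$ of a body with a homogeneous cone.
\end{prop}

\section{Nonlocal Laws for Particle Models in G Fields}

From now on $n=3$. A G field is any assignment of a cone to each event of a spacetime. The cavities are small enough for the cone at one event to govern them. Changes of potential are included by requiring (H1) with one norm $N$ at all events, on a connected open set of velocities at each.

\subsection{The NL quantum vector}

A plane wave $e^{i(k\cdot X-\omega t)}$ obeys $\omega=\max_{z\in\overline K}k\cdot z$, and its ray velocity is the maximizing $z$. Consider a model with mirrors at $vt$ and $vt+u$, where $u$ and $-u$ are regular. Reflection conserves $\omega_0=\omega-k\cdot v$. So the two components are
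\[
k_\pm=\omega_0\nabla p_v(\pm u),\qquad \omega_\pm=\omega_0+k_\pm\cdot v .
\]
The resonance condition is $(k_+-k_-)\cdot u=\omega_0F_v(u)\in2\pi\mathbb Z$. Thus (H1) says precisely that the frequencies $\omega_0$ of all models change in one proportion.

As in~\cite{vera}, give half of the quantum to each component. The net quantum vector is then
\begin{equation}\label{qv}
\bar k=\tfrac12(k_++k_-)=\tfrac12\,\omega_0\nabla P_v(u),\qquad \bar\omega=\omega_0+\bar k\cdot v .
\end{equation}
Applied to this quantity, the EEP asks that models moving together carry proportional quantum vectors. It is enough to assume:

\medskip\noindent
(H2) {\it At one event and one velocity, $\bar k/\omega_0$ is the same for all arms.}
\medskip

By (\ref{qv}), this means that $P_v$ is linear. By (\ref{inv}) and homogeneity, linearity can be tested in the table above. In the second row $P$ vanishes for $|c|<|b|$, but not identically. In the third row $P(e_1)=P(e_2)=P(e_1+e_2)=-1$. Only the first row is linear. Since $N$ is the same at all events, Theorem~\ref{three} shows that {\it the light cone is Lorentzian at every event}.

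\subsection{The de Broglie relations}

The factor $\kappa(v)$ in (H1) is still free. It is fixed by the work--energy relation:

\medskip\noindent
(H3) {\it At a fixed event, $\omega_0$ is differentiable in $v$ and $d\bar\omega=v\cdot d\bar k$.}
\medskip

With $\Pi=\bar\omega\,dt-\bar k\cdot dX$, this says that the variation of $\Pi$ annihilates $(1,v)$, which does not depend on coordinates. Choose them so that $K$ is the unit ball. Then $p_v(u)$ and $-p_v(-u)$ are the roots of
\[
(1-v^2)\lambda^2-2(v\cdot u)\lambda-|u|^2=0 .
\]
So $P_v(u)=2v\cdot u/(1-v^2)$ and $\bar k=\omega_0v/(1-v^2)$. By (\ref{qv}), (H3) becomes $d\omega_0=-\bar k\cdot dv$. Integration gives de Broglie's relations~\cite{db},
\[
\omega_0=\mu\sqrt{1-v^2},\qquad(\bar\omega,\bar k)=\frac{\mu\,(1,v)}{\sqrt{1-v^2}},
\]
with $\mu$ independent of $v$.

By (H1), the ratio of the constants $\mu$ of two models is the same at all events. Choose the Lorentzian metric $g$, of signature $(+,-,-,-)$, that has the given cones and gives one reference model $g^{-1}(\Pi,\Pi)=1$. Then {\it every model satisfies $g^{-1}(\Pi,\Pi)=\mu^2$ with its own constant $\mu$, and $\Pi=\mu\,g(U,\cdot)$, where $U$ is its unit four-velocity}.

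\subsection{NL conservation laws}

The remaining step is standard. Assume that $g$ is of class $C^2$. Assume also, as in~\cite{vera}, that radiation and models propagate by Huygens' principle. In the eikonal limit they then follow the rays of the Hamiltonian $H=\frac12g^{\alpha\beta}\Pi_\alpha\Pi_\beta$, with $H=\mu^2/2$ for a model and $H=0$ for free radiation.

These rays are the geodesics of $g$. Along them $\dot\Pi_\alpha=-\partial H/\partial X^\alpha$, so $\Pi_\alpha$ is constant whenever $g$ does not depend on $X^\alpha$. For a model at rest, $U=\partial_t/\sqrt{g_{00}}$ and $\bar\omega=\mu\sqrt{g_{00}}$. In summary:

\begin{thm}[NL conservation]
Under (H1)--(H3) and the two assumptions just made, the following hold without any prior hypothesis of isotropy.

(i) In a stationary field, the NL frequency of free radiation and the NL mass-energy $\hbar\bar\omega$ of a free model are conserved.

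(ii) Each spatial translation symmetry of the field conserves the corresponding component of the NL quantum vector.

(iii) A model at rest has NL mass-energy $\hbar\mu\sqrt{g_{00}}$. If it falls from rest in a stationary field and is then stopped, the energy released equals the decrease of this quantity.
\end{thm}

\section{The Freedom Left in the Gravitational Field}

Take any smooth time-oriented Lorentzian metric. Let the arms of each apparatus be orthogonal to its four-velocity, with fixed components in an orthonormal frame. The formulas of Section 3 then show that (H1), (H2) and (H3) hold. The Schwarzschild metric and the gravitational waves of general relativity are examples.

Hence {\it these conditions force the G field to be a metric, but they impose no field equation on it}. The linear field equation and the null result for G wave detectors asserted in~\cite{vera} do not follow from them.

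\section{Conclusions}

The isotropy assumed in the original derivation can be removed. The EEP for round-trip times, even at arbitrarily small speeds, is equivalent to the homogeneity of the light cone. If the cone is not homogeneous, the velocities at which any given round-trip norm occurs, up to linear deformation, form a set of measure zero.

In four dimensions the frequencies alone leave two exact alternatives to the Lorentz cone. The quantum vectors of one observer exclude both. The conservation laws then follow with the work--energy relation and Huygens' principle.

The argument assumes a single convex wave front, so it does not cover birefringence or dispersion. The bound for finite accuracy comes from compactness and is not explicit.

\end{document}
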